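\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\co}[1]{\widetilde{#1}}
\newcommand{\ic}[1]{\widehat{#1}}
\newcommand{\Tseg}{\Delta T}
\newcommand{\Tsft}{T_{\mathrm{SFT}}}
\newcommand{\Nsft}{N_{\mathrm{SFT}}}
\newcommand{\Nt}{\mathcal{N}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\avg}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Global optimization of the StackSlide setup and data selection
in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Semicoherent searches for continuous gravitational waves, such as StackSlide,
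are limited by computing cost. In data with gaps and a varying noise floor, the
choice of segments determines both the collected signal power and the number of
templates. Shaltev~\cite{Shaltev} treated this coupled problem with three
heuristic selection rules, because there are exponentially many segment lists.
We show that, for a fixed number of search dimensions, the problem can be solved
to any prescribed accuracy in the mean mismatch, in polynomial time and without
exceeding the budget. This holds for the original formulation and for the more
recent weighted statistic and weighted metric. In the weighted case we also
optimize the weights and allow parameter spaces of any shape. The optimal weights
in a directed search carry a polynomial taper in time, and strictly outperform
the standard noise weights. We give analytical examples, and prove that all three
heuristics can lose an arbitrarily large factor in sensitivity on the same data.
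\end{abstract}

\maketitle

\section{Introduction}

The sensitivity of a wide parameter-space search for continuous gravitational
waves depends on how its computing budget is spent. For a StackSlide
search~\cite{BC,CGK} one has to choose the coherent segments and the mismatches
of a coarse and a fine template grid. Prix and Shaltev~\cite{PS} solved this
problem analytically for gapless data with stationary noise. For realistic data,
Shaltev~\cite{Shaltev} combined a numerical optimizer with a greedy, a compact or
a greedy-compact rule for selecting segments, and found the compact rule best in
most of the examples with gaps. These rules come with no performance guarantee.
Exhaustive selection was ruled out there, as there are about $9\times10^{58}$
ways to choose 100 days out of 200.

Related work has addressed other parts of the problem. Selection criteria were
compared in Ref.~\cite{Behnke}, and Refs.~\cite{Ming1,Ming2} distribute the
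budget over targets and over a given collection of setups. Covas and Prix
introduced a weighted semicoherent $\mathcal F$-statistic~\cite{CP22} and derived
the metric for segments of unequal signal power~\cite{CP25}. In a dark-matter
search, Xiao, Chen and Riles~\cite{XCR} select segments by dynamic programming,
so as to maximize a sum of per-segment scores. This does not suffice at fixed
computing cost, where the number of templates depends on a determinant that
couples all segments. To our knowledge, no efficient method with a guarantee was
known for the coupled problem.

In this work we give such a method. The idea is to enumerate fine grids instead
of segment lists. Once the grid is fixed, each segment has its own mean mismatch,
and the best list follows by dynamic programming. We prove that polynomially many
trial grids suffice. For any $\delta>0$, the output is at least as sensitive as
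any competing setup would be if its mean mismatch were raised by $\delta$.
Theorem~\ref{th:W} states this for the model of Refs.~\cite{CP22,CP25}.
Theorem~\ref{th:U} states it for the model of Ref.~\cite{Shaltev}, for
competitors whose maximal fine-grid mismatch is at most $1/(1+\delta)$.

Reducing an objective of low rank to a family of linear ones is a known strategy
in combinatorial optimization~\cite{OR,MS}. The approximation scheme of
Ref.~\cite{MS} needs an objective that is monotone in a few positive linear
forms. A determinant is not monotone in the matrix entries, and
Lemma~\ref{lem:net} below takes the place of that assumption.

Section~\ref{sec:2} sets up the sensitivity and cost functions.
Section~\ref{sec:3} contains the optimization procedure and the proofs.
Analytical examples follow in Sec.~\ref{sec:4} and a discussion in
Sec.~\ref{sec:5}.

\subsubsection*{Notation}
A tilde marks quantities of the coherent step and a hat those of the semicoherent
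step. We write $x_+=\max(x,0)$, and $A\preceq A'$ if $A'-A$ is positive
semidefinite. The number $n\ge2$ of search dimensions is fixed, and constants in
$O(\cdot)$ may depend on it. Running times count arithmetic operations.

\section{Segment lists, sensitivity function and computing cost}
\label{sec:2}

\subsection{Segment lists}

We order the $M$ Short Fourier Transforms (SFTs) of all detectors by their
timestamps $t_j$. An SFT of duration $\Tsft$ and noise power spectral density
$S_j$ has \emph{goodness} $\Tsft/S_j$. For a given duration $\Tseg$, a
\emph{segment} $\sigma$ is a run of consecutive SFTs $a_\sigma,\dots,b_\sigma$
with timestamps in the window $[t_\sigma,t_\sigma+\Tseg]$, where
$t_\sigma\equiv t_{a_\sigma}$. Its goodness $\mG_\sigma$ is the sum over its
SFTs. To select individual SFTs as well, one may also admit, for every $c$, the
segment that keeps only the $c$ best SFTs of a run. In either case there are
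$E\le M^3$ candidate segments.

A \emph{list} $\mL$ is a nonempty set of segments with disjoint runs. Their
windows may overlap. The outputs of all three rules of Ref.~\cite{Shaltev} are
lists in this sense. For the two greedy rules this holds because a previously
selected window can only remove a final part of a new window.

The \emph{label} of a list is $\ell=(N,\Nsft)$, its numbers of segments and of
SFTs. It is the sum of the labels $\ell_\sigma$ of its segments.

\subsection{Sensitivity function}

Consider the statistic $\sum_{\sigma\in\mL}w_\sigma2\mathcal F_\sigma$, with
weights $w_\sigma\ge0$ not all zero. If the grids lose a mean fraction $\mu$ of
the signal power, the weakest detectable amplitude obeys
\begin{equation}
\label{eq:Phi}
h_0^{-2}\propto\Phi\equiv\frac{1-\mu}{\varrho}
\sum_{\sigma\in\mL}w_\sigma\mG_\sigma\,.
\end{equation}
We treat two cases. For \emph{unit weights}, $w_\sigma=1$, the denominator
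$\varrho=\varrho(N)$ is the critical non-centrality, and Eq.~\eqref{eq:Phi} is
Eq.~(13) of Ref.~\cite{Shaltev}. Any positive function $\varrho(N)$ is allowed,
for example that of Ref.~\cite{Wette12}. For \emph{free weights} we use the
weak-signal Gauss (WSG) approximation~\cite{PS}. The noise variance of the
statistic is $8\sum w_\sigma^2$, so that $\varrho=(\sum w_\sigma^2)^{1/2}$ up to
a constant. By sensitivity we mean $1/h_0\propto\Phi^{1/2}$.

\subsection{Computing cost and template counting}

With $\co\Nt$ coarse and $\ic\Nt$ fine templates, the cost is
\begin{equation}
\label{eq:cost}
C=\Nsft\,\co\Nt\,\co c_0+N\,\ic\Nt\,\ic c_0\,.
\end{equation}
If the $\mathcal F$-statistic is computed by resampling, as in
Ref.~\cite{Weave}, we model the first term as proportional to $N$, and the label
reduces to $\ell=N$.

Each segment has a positive definite $n\times n$ metric $g_\sigma$, which we
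assume constant over the parameter space. A lattice with maximal mismatch $m$ in
a metric $g$ has
\begin{equation}
\label{eq:count}
\Nt=\max_{\nu\le n}\ \kappa_\nu\,m^{-\nu/2}\sqrt{\det g_{[\nu]}}
\end{equation}
templates and mean mismatch $\xi m$, with $0<\xi<1$~\cite{PS}. Here $g_{[\nu]}$
is the leading $\nu\times\nu$ block of $g$, and $\kappa_\nu$ is the normalized
lattice thickness times the coordinate volume. As in Ref.~\cite{Shaltev}, all
segments have the same $\co\Nt$ and $\co m$.

The fine grid is built from one of the two metrics
\begin{equation}
\label{eq:metrics}
\ic g^{\,\mathrm U}=\frac1N\sum_{\sigma\in\mL}g_\sigma\,,\qquad
\ic g^{\,\mathrm W}=\avg{g_\sigma}\,,
\end{equation}
where $\avg{\cdot}$ is the average over $\mL$ with weights $w_\sigma\mG_\sigma$.
The unweighted metric is the one used in Ref.~\cite{Shaltev}. The weighted metric
accounts for unequal signal power and is given in Eqs.~(39) and (40) of
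Ref.~\cite{CP25}. For a known sky position, the antenna-pattern factor appearing
there can be absorbed in $\mG_\sigma$.

\subsection{The range of the metric}

The \emph{pivots} of a positive definite matrix are
\begin{equation}
\label{eq:pivot}
D_k(g)=\min\{v^Tgv:\ v_k=1,\ v_j=0\text{ for }j>k\}\,.
\end{equation}
They are the squared diagonal entries of its Cholesky factor, and
$\det g_{[\nu]}=D_1\cdots D_\nu$. We rescale the coordinates and choose numbers
$r_k\ge1$ such that all segment metrics satisfy
\begin{equation}
\label{eq:range}
g_{kk}\le1\,,\qquad D_k(g)\ge r_k^{-2}\,.
\end{equation}
As a minimum of linear functions, $D_k$ is concave. Hence Eq.~\eqref{eq:range}
also holds for both averages in Eq.~\eqref{eq:metrics}. Our running times contain
the factor
\begin{equation}
\Gamma\equiv\prod_{k=1}^n r_k^{k-1}(1+\ln r_k)\,.
\end{equation}

By a \emph{directed search} we mean a search over frequency and $n-1$ spindowns,
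with the phase metric of the full window~\cite{Pletsch}. Let all windows lie in
$[0,T]$. After rescaling, $g_\sigma$ is the covariance matrix, over the window,
of the functions
\begin{equation}
\phi_k(t)=\frac{\sqrt{12}\;t^k}{k\,T^{k-1}\Tseg}\,,\qquad k=1,\dots,n\,.
\end{equation}
Its $(j,k)$ entry is a polynomial of degree $j+k-2$ in $t_\sigma$. From
$|\phi_k'|\le\sqrt{12}/\Tseg$ we get $g_{kk}\le1$. The least mean square of a
monic polynomial of degree $k$ on the window is that of the monic Legendre
polynomial, $\Tseg^{2k}/[(2k+1)\binom{2k}{k}^2]$. Thus we can take
\begin{equation}
r_k=k\binom{2k}{k}\sqrt{\frac{2k+1}{12}}\left(\frac{T}{\Tseg}\right)^{k-1},
\end{equation}
and $\Gamma$ is polynomially bounded in $T/\Tseg$. Up to logarithms, it grows as
$T/\Tseg$ for $n=2$ and as $(T/\Tseg)^5$ for $n=3$.

\section{Global optimization procedure}
\label{sec:3}

\subsection{Definition of the optimization problems}

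We fix $\Tseg$ until Sec.~\ref{sec:dur} and maximize $\Phi$ in two models.

\emph{Problem U} is the problem of Ref.~\cite{Shaltev}. It has unit weights, the
metric $\ic g=\ic g^{\,\mathrm U}$ and $\mu=\xi(\co m+\ic m)$. We maximize over
lists and mismatches subject to
\begin{equation}
\label{eq:constr}
C\le C_0\,,\qquad\co\Nt\le\ic\Nt\,,\qquad0<\co m,\ic m\le1\,,
\end{equation}
where we include the endpoint $1$ so that the maximum is attained.

\emph{Problem W} has unit or free weights and the metric
$\ic g=\ic g^{\,\mathrm W}$. We describe the grids by a pair $(\co\mu,Y)$. Here
$\co\mu\ge0$ is the mean coarse mismatch, and $Y\succeq0$ is the second-moment
matrix of the offset between a signal and the fine template assigned to it
(cf.\ Ref.~\cite{Allen}). The two mean mismatches add~\cite{PS}, so
\begin{equation}
\label{eq:mu}
\mu=\co\mu+\tr(Y\ic g)\,.
\end{equation}
The pairs that are affordable for label $\ell$ form a closed set $\mA_\ell$. We
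maximize over lists, weights and $(\co\mu,Y)\in\mA_\ell$, and assume that some
setup has $\Phi>0$. The sets $\mA_\ell$ are otherwise arbitrary. They can
describe any family of template banks, on a parameter space of any shape and with
any prior.

In the \emph{lattice case} of Problem W, the fine grid is an $n$-dimensional
lattice, and $\mA_\ell$ consists of the pairs with
\begin{equation}
\label{eq:detY}
\co\mu=\xi\co m\,,\qquad\det Y=(\xi/n)^n(\kappa_n/\ic\Nt)^2\,,
\end{equation}
for all $\co m$ and $\ic\Nt$ such that $C\le C_0$ and $\co\Nt\le\ic\Nt$. This
reproduces the usual counting. Indeed, the inequality of arithmetic and geometric
means gives
\begin{equation}
\label{eq:amgm}
\tr(Yg)\ge n(\det Y\det g)^{1/n}\,,
\end{equation}
with equality for $Y\propto g^{-1}$. The least value of $\tr(Y\ic g)$ under
Eq.~\eqref{eq:detY} is therefore $\xi\ic m$, with $\ic m$ given by the $\nu=n$
term of Eq.~\eqref{eq:count}.

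To \emph{evaluate} a list with given weights means to find its best affordable
grids. In Problem U and in the lattice case, this is a convex minimization of
$\mu$ in the two variables $(\co\Nt,\ic\Nt)$ under linear constraints. For other
families of banks we assume that a routine for it is supplied.

\subsection{Data selection for fixed grids}

Given a score $s(\sigma)$ for each segment, let $F(b,\ell)$ be the largest total
score of a list with label $\ell$ within the first $b$ SFTs. Either no run ends
at $b$ or exactly one does, so
\begin{multline}
\label{eq:dp}
F(b,\ell)=\max\Big\{F(b-1,\ell),\\
\max_{\sigma:\,b_\sigma=b}
\big[F(a_\sigma-1,\ell-\ell_\sigma)+s(\sigma)\big]\Big\}\,,
\end{multline}
with $F(0,0)=0$ and $F=-\infty$ for unattainable labels. This is the standard
recursion for weighted interval scheduling~\cite{KT}. One \emph{pass} through it
takes $O(E)$ operations per label and yields a best list for every label.

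We define the \emph{loss profile} of a pair of grids as
\begin{equation}
p(\sigma)=\co\mu+\tr(Yg_\sigma)\,.
\end{equation}
With maxima taken over the lists of label $\ell$, let
\begin{equation}
\label{eq:V}
V_\ell(p)=
\begin{cases}
\displaystyle\max_{\mL}\frac{1}{\varrho(N)}
\sum_{\sigma\in\mL}\mG_\sigma[1-p(\sigma)]\,,\\[3ex]
\displaystyle\max_{\mL}
\Big(\sum_{\sigma\in\mL}\mG_\sigma^2[1-p(\sigma)]_+^2\Big)^{1/2},
\end{cases}
\end{equation}
for unit and for free weights, respectively. Either value is computed by one
pass.

\begin{theorem}
\label{th:exact}
The optimum of Problem W is the maximum of $V_\ell(p)$ over all labels $\ell$ and
all profiles $p$ of pairs in $\mA_\ell$. At a maximizer, every list attaining
Eq.~\eqref{eq:V} is globally optimal. The optimal free weights are
\begin{equation}
\label{eq:w}
w_\sigma\propto\mG_\sigma\,[1-p(\sigma)]_+\,.
\end{equation}
\end{theorem}

\begin{proof}
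By Eqs.~\eqref{eq:metrics} and \eqref{eq:mu} we have $\mu=\avg p$. The
normalization of this average cancels in Eq.~\eqref{eq:Phi}, which leaves
\begin{equation}
\label{eq:linear}
\Phi=\frac1\varrho\sum_{\sigma\in\mL}w_\sigma\mG_\sigma[1-p(\sigma)]\,.
\end{equation}
For free weights, the Cauchy--Schwarz inequality bounds this by
$(\sum\mG_\sigma^2[1-p]_+^2)^{1/2}$. When the bound is positive, it is attained
exactly for the weights \eqref{eq:w}. Whether the grids are affordable depends on
the list only through $\ell$. We may therefore maximize first over lists and
weights at fixed $\ell$ and $p$, which gives $V_\ell(p)$.

The outer maximum exists. A positive $\Phi$ requires $p(\sigma)<1$ for some
$\sigma$, which confines $(\co\mu,Y)$ to a bounded set because $g_\sigma$ is
positive definite. Moreover $\mA_\ell$ is closed and $V_\ell$ is continuous.
\end{proof}

In a directed search on a lattice, $p$ is a polynomial of degree exactly $2n-2$
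in the start time, since $Y_{nn}>0$. The whole effect of the computing cost on
the selection is thus a parabola for one spindown and a quartic for two. Such a
polynomial cannot be constant on more than $2n-2$ distinct start times. On any
list with that many start times and $\Phi>0$, the standard weights
$w_\sigma\propto\mG_\sigma$~\cite{CP22} are therefore strictly suboptimal.

Dividing $1-p$ by $1-\co\mu$ shows that the best list depends on the grids only
through the \emph{price matrix} $P=Y/(1-\co\mu)$. We set
\begin{equation}
s_P(\sigma)=\mG_\sigma[1-\tr(Pg_\sigma)]\,.
\end{equation}
A pass at price $P$ uses the score $s_P$ for unit weights. For free weights it
uses the score $(s_P)_+^2$ and returns $w=(s_P)_+$.

\subsection{A finite set of trial grids}

We next construct a small set of coordinate changes, one of which brings any
possible $\ic g$ close to the identity. For $0<\eta\le1/(2n)$, let $\mB_\eta$ be
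the set of inverses $B=K^{-1}$ of the lower triangular matrices $K$ with
\begin{equation}
\label{eq:net}
\begin{split}
K_{kk}&\in\{e^{-i\eta}:\ i=0,1,\dots,\lceil\eta^{-1}\ln r_k\rceil\}\,,\\
K_{kj}&\in\eta K_{kk}\mathbb Z\cap[-\tfrac32,\tfrac32]\qquad(j<k)\,.
\end{split}
\end{equation}
Since $K_{kk}\ge e^{-\eta}/r_k$, each $K_{kj}$ takes at most $5r_k/\eta$ values,
and
\begin{equation}
\label{eq:size}
\begin{split}
|\mB_\eta|&\le\prod_{k=1}^n\Big(2+\frac{\ln r_k}{\eta}\Big)
\Big(\frac{5r_k}{\eta}\Big)^{k-1}\\
&=O\big(\Gamma\,\eta^{-n(n+1)/2}\big)\,.
\end{split}
\end{equation}

\begin{lemma}
\label{lem:net}
For every $g$ satisfying Eq.~\eqref{eq:range} there is a $B\in\mB_\eta$ such that
$A=BgB^T$ has the following properties.
\begin{enumerate}
\item[(i)] The eigenvalues of $A$, and the numbers $B_{kk}^2D_k(g)$, lie in
$[4/9,16/9]$.
\item[(ii)] $A_{kk}\le[1+(n-1)\eta^2/2]\,B_{kk}^2D_k(g)$ for all $k$.
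\item[(iii)] $\tr A\le n\,e^{n\eta^2/2}(\det A)^{1/n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g=ZZ^T$ be the Cholesky decomposition. The rows of $Z$ have norm at most
$1$, and $Z_{kk}=\sqrt{D_k}\in[1/r_k,1]$. Choose $K_{kk}$ in Eq.~\eqref{eq:net}
with $|\ln(Z_{kk}/K_{kk})|\le\eta/2$. The matrix $X=K^{-1}Z$ is lower triangular
with $X_{kk}=Z_{kk}/K_{kk}$, and its rows satisfy
\begin{equation}
X_k=\frac{Z_k}{K_{kk}}-\sum_{j<k}\frac{K_{kj}}{K_{kk}}\,X_j\,.
\end{equation}
We fix the rows in increasing order by size reduction~\cite{LLL}. For
$j=k-1,\dots,1$ in turn, choose $K_{kj}/K_{kk}\in\eta\mathbb Z$ so that
$|X_{kj}|\le\eta X_{jj}/2$. This leaves the entries to the right of column $j$
unchanged.

Every entry of $X-I$ now has modulus at most $\eta e^{\eta/2}/2$. In the operator
norm, $\|X-I\|\le n\eta e^{\eta/2}/2<1/3$. The singular values and the diagonal
entries of $X$ thus lie in $[2/3,4/3]$. The rows of $K=ZX^{-1}$ then have norm at
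most $3/2$, so $B=K^{-1}$ belongs to $\mB_\eta$. As $A=XX^T$ and
$X_{kk}^2=B_{kk}^2D_k$, we obtain (i).

For $j<k$ we have $X_{kj}^2\le\eta^2e^{2\eta}X_{kk}^2/4\le\eta^2X_{kk}^2/2$.
Summing over $j$ gives (ii).

Finally, the numbers $\ln X_{kk}^2$ lie in $[-\eta,\eta]$. Hoeffding's
lemma~\cite{Hoeffding} states that $\mathbb E\,e^x\le e^{\mathbb Ex+\eta^2/2}$
for a random variable $x$ in this interval. Hence
$\sum_kX_{kk}^2\le ne^{\eta^2/2}(\det A)^{1/n}$, and with (ii) this gives (iii).
\end{proof}

\subsection{Optimization with the weighted metric}

\begin{theorem}
\label{th:W}
Let $0<\delta<1$. There is an explicit set $\mP$ of price matrices, depending
only on $n$, $\delta$ and the $r_k$, with the following property. Make one pass
for each $P\in\mP$, evaluate the returned lists, and let $\Phi'$ be the best
value found. Then
\begin{equation}
\label{eq:guarantee}
\Phi'\ge\Big(1-\frac{\delta}{1-\mu}\Big)\Phi
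\end{equation}
for every affordable setup of Problem W with value $\Phi$ and mean mismatch
$\mu<1-\delta$. For arbitrary sets $\mA_\ell$ one can take
$|\mP|=O(\Gamma\delta^{-n(n+1)/2})$, and in the lattice case
$|\mP|=O(\Gamma\delta^{-1-n(n+1)/4})$.
\end{theorem}

\begin{proof}
Let the competing setup have list $\mL$, label $\ell$, weights $w$, metric
$\ic g$ and grids $(\co\mu,Y)$. Put $P=Y/(1-\co\mu)$ and $u=\tr(P\ic g)$. Then
$1-\mu=(1-\co\mu)(1-u)$ and $u<1$. It suffices to find $P'\in\mP$ and
$(\co\mu,Y')\in\mA_\ell$ with
\begin{equation}
\label{eq:goal}
Y'\preceq(1-\co\mu)P'\,,\qquad\tr(P'\ic g)\le u+\delta\,.
\end{equation}
To see this, let $(\mL',w')$ be returned for label $\ell$ by the pass at price
$P'$. It can afford the grids $(\co\mu,Y')$. Using Eq.~\eqref{eq:linear} and then
the optimality of the pass, we get
\begin{align}
\Phi'&\ge\frac{1-\co\mu}{\varrho'}\sum_{\sigma\in\mL'}w'_\sigma s_{P'}(\sigma)
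\ge\frac{1-\co\mu}{\varrho}\sum_{\sigma\in\mL}w_\sigma s_{P'}(\sigma)\nonumber\\
&\ge\frac{(1-\co\mu)(1-u-\delta)}{\varrho}
\sum_{\sigma\in\mL}w_\sigma\mG_\sigma\,.
\end{align}
The last numerator is at least $1-\mu-\delta>0$. This also shows that $w'\ne0$,
and it gives Eq.~\eqref{eq:guarantee}.

\emph{Arbitrary banks.} Take $\eta=1/(2n)$, and let $B$ and $A$ be given by
Lemma~\ref{lem:net} for $\ic g$. Write $P=B^TQB$ with $Q\succeq0$. Then
$\tr(QA)=u<1$, so $\tr Q<9/4$ by (i), and all entries of $Q$ lie in $[-9/4,9/4]$.
Round them to the nearest multiples of $\delta/(2n^2)$. This changes $Q$ by at
most $\delta/(4n)$ in norm. After adding $\delta I/(4n)$ we obtain a matrix $Q'$
with
\begin{equation}
Q\preceq Q'\preceq Q+\frac{\delta}{2n}I\,.
\end{equation}
Since $\tr A\le16n/9$, Eq.~\eqref{eq:goal} holds for $P'=B^TQ'B$ and $Y'=Y$. The
rounding has $O(\delta^{-n(n+1)/2})$ possible outcomes $Q'$. We let $\mP$ consist
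of all the products $B^TQ'B$ with $B\in\mB_\eta$.

\emph{Lattice case.} Take $\eta=\sqrt\delta/(2n)$, so that
$e^{n\eta^2/2}\le1+\delta/2$, and again take $B$ and $A$ from the lemma. Define
$\lambda>0$ by $\det(\lambda B^TB)=\det P$. The matrix
$Y'=(1-\co\mu)\lambda B^TB$ has the same determinant as $Y$ and is thus
affordable. By Eq.~\eqref{eq:amgm},
\begin{equation}
\lambda(\det A)^{1/n}=(\det P\det\ic g)^{1/n}\le u/n\,.
\end{equation}
Property (i) gives $\lambda<9/(4n)$, and (iii) gives
$\lambda\tr A\le u+\delta/2$. Round $\lambda$ up to a multiple $\lambda'$ of
$\delta/(4n)$. This raises $\lambda\tr A$ by at most $4\delta/9$, so
Eq.~\eqref{eq:goal} holds for $P'=\lambda'B^TB$. We can therefore take
\begin{equation}
\label{eq:P}
\mP=\Big\{\frac{i\delta}{4n}B^TB:\ B\in\mB_\eta,\
1\le i\le\lceil9/\delta\rceil\Big\}\,.
\end{equation}
In both cases the size of $\mP$ follows from Eq.~\eqref{eq:size}.
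\end{proof}

There are $O(M^2)$ labels, so each price takes $O(EM^2)$ operations and $O(M^2)$
evaluations. With resampling, $M^2$ is replaced by $M$.

\subsection{Optimization with the unweighted metric}

In Problem U the cancellation leading to Eq.~\eqref{eq:linear} does not occur,
and the dimension of the grid can change with the list. We handle both points by
recording the metric approximately in the label.

\begin{theorem}
\label{th:U}
(a) Let $0<\delta<1$. In time polynomial in $M$, $\Gamma$ and $1/\delta$ one can
find a setup of Problem U that satisfies Eq.~\eqref{eq:guarantee} against every
admissible setup with $\mu<1-\delta$ and $\ic m\le1/(1+\delta)$, if there is any.
The output obeys all the constraints \eqref{eq:constr}.

(b) For a directed search with integer timestamps in $[0,T]$, Problem U can be
solved exactly with a number of operations and evaluations polynomial in $M$ and
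$T$.
\end{theorem}

\begin{proof}
(a) Take $\eta=\sqrt\delta/(2n)$. For each $B\in\mB_\eta$, append to
$\ell_\sigma$ the $n$ nonnegative integers
\begin{equation}
\label{eq:q}
q_k(\sigma)=\big\lceil3(Bg_\sigma B^T)_{kk}/\delta\big\rceil\,.
\end{equation}
Make a pass with score $\mG_\sigma$, keeping only labels with
$\sum q_k\le7M/\delta$ for all $k$. There are $O(M^{n+2}\delta^{-n})$ such
labels. Evaluate all returned lists and output the best.

Let $\mL$ be the list of a competitor, with metric $\ic g$, and take $B$ and $A$
from Lemma~\ref{lem:net}. Its label is kept, since (i) gives
\begin{equation}
\sum_{\sigma\in\mL}q_k(\sigma)\le N(3A_{kk}/\delta+1)\le7M/\delta\,.
\end{equation}
The pass thus returns a list $\mL'$ with the same label and at least the same
total goodness. Let $\ic g'$ be its metric. Row $k$ of $B$, divided by $B_{kk}$,
is an admissible vector in Eq.~\eqref{eq:pivot}. Therefore
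\begin{align}
B_{kk}^2D_k(\ic g')&\le(B\ic g'B^T)_{kk}
\le\frac{\delta}{3N}\sum_{\sigma\in\mL'}q_k(\sigma)\nonumber\\
&\le A_{kk}+\frac\delta3\le(1+\delta)B_{kk}^2D_k(\ic g)\,.
\end{align}
The last step uses (ii) with $(n-1)\eta^2/2\le\delta/4$, and
$\delta/3\le(3\delta/4)B_{kk}^2D_k(\ic g)$ from (i). It follows that
$\det\ic g'_{[\nu]}\le(1+\delta)^\nu\det\ic g_{[\nu]}$ for all $\nu\le n$.

Now search $\mL'$ with the competitor's values of $\co m$ and $\ic\Nt$. The cost
and the condition $\co\Nt\le\ic\Nt$ are unchanged. Inverting
Eq.~\eqref{eq:count} gives
\begin{equation}
\ic m'=\max_{\nu\le n}
\Big[(\kappa_\nu/\ic\Nt)^2\det\ic g'_{[\nu]}\Big]^{1/\nu}
\le(1+\delta)\,\ic m\le1\,.
\end{equation}
This setup is admissible and has mean mismatch at most $\mu+\delta$, which proves
Eq.~\eqref{eq:guarantee}.

(b) Append instead the integers $t_\sigma^k$, for $k=1,\dots,2n-2$, to
$\ell_\sigma$. The $k$th sum takes at most $MT^k+1$ values. Lists with the same
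label have the same metric and the same cost function, so among them a list of
largest goodness is best. One pass finds it for every label.
\end{proof}

\subsection{Accuracy and segment duration}
\label{sec:dur}

Against competitors with $\mu\le1/2$, Eq.~\eqref{eq:guarantee} gives
$h_0'\le h_0/\sqrt{1-2\delta}$ for $\delta<1/2$. All setups tabulated in
Ref.~\cite{Shaltev} have $\mu<0.34$ and $\ic m\le0.61$.

The mismatch of the optimum need not be known in advance. Suppose that the best
single segment can be searched with $\mu\le1/2$ and that $\varrho(N)$ is
nondecreasing. Without mismatch, no list has more than $M$ times the value of
that segment. The optimum hence has $1-\mu\ge1/(2M)$, and the choice
$\delta=\epsilon/(2M)$ turns the factor in Eq.~\eqref{eq:guarantee} into at least
$1-\epsilon$.

To optimize $\Tseg$ we repeat the procedure for each allowed duration. For a
directed search on lattices a geometric sequence of durations suffices. The
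variance over $[0,1+x]$ is a positive definite form on polynomials of degree at
most $n$ modulo constants, and it is smooth in $x$. By translation and scaling,
lengthening all windows by a factor $1+x\le2$ multiplies each metric, as a
quadratic form, by at most $1+O(x)$. Every list remains a list, and at fixed
template numbers both mismatches grow by at most this factor. Thus
$O(\delta^{-1}\ln(T/\Tsft))$ durations cover all $\Tseg\in[\Tsft,T]$, with
$\delta$ replaced by $O(\delta)$ in the guarantees.

\subsection{Bounds during the computation}
\label{sec:cert}

Theorem~\ref{th:exact} also gives two ways to treat Problem W without scanning
all of $\mP$. The first is to start from any list and alternate between
evaluating it and making a pass at the resulting price. Neither step decreases
$\Phi$. This resembles the concentration step of Ref.~\cite{RvD}, and may stop at
a local maximum.

The second gives upper bounds, by outer approximation~\cite{HT}. Fix $\ell$. The
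profiles lie in a linear space of functions, whose dimension is at most $2n-1$
for a directed search. Let $\Pi$ be a polytope in this space that contains the
bounded set of affordable profiles with $\min_\sigma p(\sigma)<1$. By
Eq.~\eqref{eq:V}, $V_\ell$ is convex. Its maximum on $\Pi$ is thus attained at a
vertex $p^\circ$, and it bounds every positive $\Phi$ with label $\ell$. If $\Pi$
is empty or the bound is not positive, the label is discarded.

Otherwise, evaluate the list returned at $p^\circ$, and let $\mu^\circ$ be its
least affordable mean mismatch. If $\avg{p^\circ}\ge\mu^\circ$ on this list, it
attains the bound and is optimal for its label. If not, add to $\Pi$ the linear
inequality
\begin{equation}
\avg p\ge\mu^\circ\,,
\end{equation}
which holds for all affordable profiles and excludes $p^\circ$, and repeat. The
bounds never increase, and at each stage they limit how much sensitivity can still
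be gained. With unit weights each list supplies at most one inequality, so the
iteration ends at the exact optimum. We do not claim a polynomial bound for this
variant.

\section{Examples of application}
\label{sec:4}

The first two examples use the directed Cassiopeia-A search of
Refs.~\cite{PS,Shaltev}, in the WSG approximation and to leading order in $1/N$.
It has $\xi=1/2$, two coarse dimensions and three fine dimensions. For contiguous
segments the two terms of the cost scale as
\begin{equation}
\label{eq:power}
\co C\propto N\Tseg^4\,\co m^{-1}\,,\qquad
\ic C\propto N^4\Tseg^6\,\ic m^{-3/2}\,.
\end{equation}
For ideal data $\Phi\propto(1-\mu)\sqrt N\Tseg$, so that
\begin{equation}
\Phi\propto(\co C\ic C)^{1/10}\,\co m^{1/10}\,\ic m^{3/20}
\Big(1-\frac{\co m+\ic m}{2}\Big)\,.
\end{equation}
The maximum $\Phi_0\propto C_0^{1/5}$ lies at $\co C=\ic C=C_0/2$, $\co m=0.16$
and $\ic m=0.24$. For the budget used in those references this corresponds to
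$N_0=76.5$ and $\Tseg_0\approx2$ days.

\subsection{Gapless data with constant noise floor}

Consider any setup of Problem W with standard weights and $p\le1$ on its list.
Replacing its weights by Eq.~\eqref{eq:w}, with the same grids, multiplies
$\Phi^2$ by
\begin{equation}
\label{eq:gain}
\frac{\avg{(1-p)^2}}{\avg{1-p}^2}=1+\frac{\avg{(p-\mu)^2}}{(1-\mu)^2}\,,
\end{equation}
where the averages carry the weights $\mG_\sigma^2$.

At the ideal-data optimum, $Y=(\xi\ic m/3)\,\ic g^{-1}$. Let $x\in[-1,1]$ be the
position of a segment within the observation span. For large $N$,
$\tr(\ic g^{-1}g_\sigma)$ tends to the sum of the squares of the first three
orthonormal Legendre polynomials, which is $\frac94(1-2x^2+5x^4)$. Its mean is
$3$ and its variance is $108/35$. The weights become
\begin{equation}
w(x)\propto0.83+0.18x^2-0.45x^4\,,
\end{equation}
and Eq.~\eqref{eq:gain} equals $1.0077$. The analytical optimum of
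Ref.~\cite{PS} is thus exceeded at the same template numbers even for ideal data,
although this step gains only $0.2\%$ in sensitivity.

\subsection{Data with an alternating noise floor}

Now let the amplitude spectral density alternate between its ideal value and
twice that value, in blocks of length $\Tseg_0$. The compact rule takes
contiguous data, whose mean goodness is $5/8$ of the ideal one. Up to edge terms,
its best value over all $N$, $\Tseg$ and mismatches is $0.625\,\Phi_0$.

Take instead $0.6N_0$ successive quiet blocks, with unit weights, $\co m=0.10$
and $\ic m=0.24$. Doubling the spacing of the segments multiplies
$\sqrt{\det\ic g}$ by $8$. By Eq.~\eqref{eq:power},
\begin{equation}
\begin{split}
C/C_0&=\tfrac12(0.6)(1.6)+\tfrac12(8)(0.6)^4=0.9984\,,\\
\Phi/\Phi_0&=\sqrt{0.6}\times0.83/0.80\approx0.804\,.
\end{split}
\end{equation}
Within this power-law model, the optimum is therefore at least $13\%$ more
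sensitive than the best compact setup. The compact rule would need $3.5$ times
the budget to match it. The greedy rule can find this particular list, but the
next example defeats all three rules.

\subsection{Data on which all three rules fail}

We use only the following properties of the rules in Ref.~\cite{Shaltev}. The
compact rule selects consecutive SFTs, with start times at least $\Tseg$ apart.
The greedy and greedy-compact rules both begin with a segment of largest
goodness.

\begin{proposition}
Consider Problem U for a directed search with $n=2$, $\varrho=\sqrt N$ and
$\Tseg\ge\Tsft=1$. For every integer $J\ge2$ there are a data set and a budget
for which the optimum has $\Phi\ge\sqrt J/2$, while all three rules give
$\Phi\le5$ for every admissible choice of $N$, $\Tseg$, $\co m$ and $\ic m$.
\end{proposition}

\begin{proof}
Let $d$ be a large integer. Place SFTs at the times $0,1,\dots,(J-1)d$. The $J$
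SFTs at multiples of $d$ have goodness $1$, and the others have total goodness
below $1$. Add an isolated SFT of goodness $3$ at time $Jd+d^2$.

For $n=2$ we have $\det\ic g\propto\Tseg^4(\Tseg^2+60v)$ in physical coordinates,
where $v$ is the variance of the start times. Take the $J$ unit SFTs as segments,
with $\Tseg=1$ and $\co m=\ic m=1/4$. This setup has $\co\Nt\le\ic\Nt$ and
$\Phi\ge\sqrt J/2$. It costs at most $C_0\equiv\alpha J^2d$, with $\alpha$
independent of $J$ and $d$.

Any setup with $\ic m\le1$ costs at least
$\beta N\Tseg^2(\Tseg^2+60v)^{1/2}$, with $\beta>0$ also independent of $J$ and
$d$. Choose $d>4\alpha J^2/\beta$. Then every admissible setup satisfies
\begin{equation}
\label{eq:afford}
N\Tseg^2\sqrt{\Tseg^2+60v}<d^2/4\,,
\end{equation}
and in particular $\Tseg<d/2$.

A compact list has $v\ge\Tseg^2(N^2-1)/12$. The square root in
Eq.~\eqref{eq:afford} is then at least $N\Tseg$, so $N\Tseg<d/2$. The list
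consists of at most $N(\Tseg+1)<d$ consecutive SFTs, and so contains at most one
unit SFT. Its goodness, and hence $\Phi$, is at most $5$.

A window without the isolated SFT has goodness below $2$, so both greedy rules
select the isolated SFT first. Any second segment starts at least $d^2$ earlier.
For $N\ge2$ this gives $Nv\ge d^4/2$ and $N\sqrt v\ge d^2$, contrary to
Eq.~\eqref{eq:afford}. Thus $N=1$ and $\Phi\le3$.
\end{proof}

The three rules hence lose a factor of at least $J^{1/4}/\sqrt{10}$ in
sensitivity, however well their parameters are tuned. The good setup has
$\mu\le1/2$ and $\ic m=1/4$, so the procedure of Theorem~\ref{th:U} matches it to
any prescribed accuracy.

\section{Discussion}
\label{sec:5}

We have shown that the segments and grids of a StackSlide search, and in the
weighted model also the weights, can be optimized jointly at fixed computing
cost, in polynomial time and with a global guarantee. The candidate lists
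produced by the passes do not depend on the budget, the size of the parameter
space or the detection threshold. For given per-SFT noise levels they can be
computed once and reused, for example as input to the budget allocation of
Refs.~\cite{Ming1,Ming2}. Theorem~\ref{th:W} also solves the data selection for
parameter spaces of arbitrary shape, an extension left open in
Ref.~\cite{Shaltev}, provided that the best bank for a given metric can be found.

The guarantees hold within the stated models. These use the quadratic
approximation of the mismatch, its mean value in place of its distribution, and
metrics that are constant over the parameter space. All-sky and binary searches
are covered only where such coordinates are available. The results for free
weights also rely on the WSG approximation, which is inaccurate for few segments
or very small false-alarm probability~\cite{PS}. Those for unit weights do not.

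A single pass is cheap. For the $17797$ SFTs used in Ref.~\cite{Shaltev}, with
one-day runs, resampling and $N\le200$, it takes about $4\times10^8$ steps of
Eq.~\eqref{eq:dp}. The worst-case number of passes, however, is very large for
$n\ge3$, and so is the number of labels in Theorem~\ref{th:U}. We expect the
adaptive methods of Sec.~\ref{sec:cert} to be the practical choice there. We have
not implemented the procedures, and their running time and gain on real detector
data remain to be measured.

\appendix
\section{Pseudo code of the optimization procedures}

Both procedures take the SFT timestamps and noise levels, the budget $C_0$ and
the accuracy $\delta$, and use $\eta=\sqrt\delta/(2n)$. They return the best
evaluated setup.

\medskip
\noindent\textbf{Algorithm 1.} Problem W, lattice case.
\begin{algorithmic}[0]
\ForAll{durations $\Tseg$}
 \State compute all $\mG_\sigma$, $g_\sigma$ and $r_k$
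 \ForAll{$P\in\mP$ of Eq.~\eqref{eq:P}}
  \State $s\gets s_P$ (unit weights) or $(s_P)_+^2$ (free)
  \State solve Eq.~\eqref{eq:dp} for all labels
  \ForAll{attainable labels}
   \State trace back the list $\mL$
   \State $w\gets1$ (unit) or $(s_P)_+$ (free)
   \State evaluate $(\mL,w)$ if $w\ne0$
  \EndFor
 \EndFor
\EndFor
\end{algorithmic}

\medskip
\noindent\textbf{Algorithm 2.} Problem U.
\begin{algorithmic}[0]
\ForAll{durations $\Tseg$}
 \State compute all $\mG_\sigma$, $g_\sigma$ and $r_k$
 \ForAll{$B\in\mB_\eta$}
  \State extend the labels by Eq.~\eqref{eq:q}
  \State solve Eq.~\eqref{eq:dp} with $s(\sigma)=\mG_\sigma$
  \ForAll{attainable labels with all $\sum q_k\le7M/\delta$}
   \State trace back the list $\mL$
   \State evaluate $\mL$ under Eq.~\eqref{eq:constr}
  \EndFor
 \EndFor
\EndFor
\end{algorithmic}

\end{document}
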